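\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
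\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bM}{\overline M}
\newcommand{\bN}{\overline N}
\newcommand{\br}{\overline r}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[On the mod $p$ cohomology for $\GL_2$]{On the mod $p$ cohomology for $\GL_2$: new vectors and admissible subgroups over an arbitrary $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field, $L$ its completion at a place above $p$, and $d=[L:\Q_p]$. Let $\pi$ be the representation of $\GL_2(L)$ attached to a modular Galois representation $\br$ in the mod $p$ cohomology of a tower of Shimura curves or Shimura sets. We keep the usual Taylor--Wiles hypotheses, allow $L$ to be arbitrarily ramified, and replace genericity by the vanishing of $H^2(G_L,\mathrm{ad}^0\br)$. We prove that for large $n$ the space of vectors of level $\Gamma_0(\varpi^n)$ and given character has dimension $\binom{2d}{d}2^{1-2d}\rk(\pi)\,n+\mathrm{const}$, where $\rk(\pi)\geq1$ is the rank of $\pi$ along a ramified elliptic torus. This refines the statement that $\pi$ has Gelfand--Kirillov dimension $d$. We also find all compact subgroups on which $\pi$ is admissible.
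\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p>5$ be a prime. Hecke eigenspaces in the mod $p$ cohomology of Shimura curves are the main candidates for a mod $p$ Langlands correspondence for $\GL_2$ over a $p$-adic field. This paper is about their size.

We begin with the global setup. Let $F$ be a totally real field. Let $D$ be a quaternion division algebra over $F$, split above $p$ and at no more than one infinite place. Fix a place $\mathfrak p\mid p$, and let $L=F_{\mathfrak p}$ have degree $d$, uniformizer $\varpi$ and residue field $\F_q$. Let $\br:G_F\to\GL_2(\F)$ be continuous, with $\F$ a large finite field of characteristic $p$. Let $\pi$ be the admissible smooth representation of $\GL_2(L)$ cut out by $\br$ in the cohomology attached to $D$, with infinite level at $\mathfrak p$ and with the minimal level of \cite[\S8.3]{HW} elsewhere. We assume:
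\begin{enumerate}
\item[(a)] $\br|_{G_{F(\zeta_p)}}$ is absolutely irreducible and $\pi\neq0$;
\item[(b)] the framed deformation ring of $\br$ is formally smooth at each $w\nmid p$ where $D$ or $\br$ ramifies;
\item[(c)] at each $w\mid p$ other than $\mathfrak p$, the field $F_w$ is unramified and $\br$ is generic as in \cite[\S1, (c)]{HW};
\item[(d)] $H^2(G_L,\mathrm{ad}^0\br)=0$.
\end{enumerate}
There is no condition on $L$.

Hu and Wang \cite[Thm.~1.1]{HW} proved that $\pi$ has Gelfand--Kirillov dimension $d$ when $L$ is unramified and $\br|_{G_L}$ is reducible nonsplit and strongly generic. This means that $\dim\pi^{K_n}\asymp q^n$ for the principal congruence subgroups $K_n$. Other generic unramified cases are in \cite{BHHMS1,Wa}. Sorgdrager \cite{So1,So2} has since obtained the upper bound for every $L$ and without genericity. Zhao \cite{Zh} showed that $\pi^\vee$ is even finite and faithful over the Iwasawa algebra of a ramified elliptic torus, and finite length was deduced from this in \cite{DLLM}.

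We normalize the resulting rank as follows. Put $\Theta=\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$, let $\Gamma\cong\Z_p^d$ be an open subgroup of the compact group $L(\Theta)^\times/L^\times$, and set
\[
\rk(\pi)=\frac{\operatorname{rank}_{\F\ps{\Gamma}}\pi^\vee}{[L(\Theta)^\times/L^\times:\Gamma]}.
\]
A principal series has $\rk=1$. Let $K_0(n)\subset\GL_2(\cO_L)$ consist of the matrices that are upper triangular modulo $\varpi^n$. Our first main result is an exact formula at these levels.

\begin{theorem}[Theorems \ref{thm:slope} and \ref{thm:global}]\label{thm:intro1}
Assume \textup{(a)--(d)}. Let $\chi:K_0(1)\to\F^\times$ be a smooth character that agrees on $\cO_L^\times$ with the central character of $\pi$. Then $\rk(\pi)>0$, and there is an integer $c_\chi$ such that for all large $n$
\[
\dim_\F\Hom_{K_0(n)}(\chi,\pi)=\binom{2d}{d}\,\frac{\rk(\pi)}{2^{2d-1}}\cdot n+c_\chi .
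\]
\end{theorem}

Modulo the center, $K_n$ has index $q^{n-1}$ in a conjugate of the pro-$p$ Sylow subgroup of $K_0(2n)$. So Theorem \ref{thm:intro1} gives $\dim\pi^{K_n}=O(nq^n)$, and together with $\rk(\pi)>0$ this recovers the Gelfand--Kirillov dimension. Conversely, that dimension gives directly only the bound $O(q^{n/2})$ for the left side. We do use Sorgdrager's bound in the proof.

The slope is the total number of new vectors, so the theorem is a mod $p$ analogue of Casselman's theory \cite{Ca}, where the slope is $1$. For $L=\Q_p$, invariants of supersingular representations were computed by Morra \cite{Mo}, and Hu \cite{Hu} used the resulting linear bound to improve Marshall's estimates \cite{Ma}. Those computations rest on explicit models that are not available for other fields.

Since the slope is an integer, the theorem also gives $\rk(\pi)\geq2^{2d-1}/\binom{2d}{d}\geq1$. If $L$ is unramified and $\br|_{G_L}$ is sufficiently generic, the graded module found in \cite{BHHMS2} has multiplicity $4^d$, which corresponds to $\rk(\pi)=2^{2d-1}$. We expect this value in general, but \emph{we do not prove it}. In the ramified and non-generic cases the slope and the rank are determined here only in terms of each other. The threshold for $n$ is not effective.

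Admissibility on a subgroup of dimension $d$ is another strengthening of the bound of \cite{HW}. Our second main result says exactly how far it extends.

\begin{theorem}[Theorems \ref{thm:adm} and \ref{thm:global}]\label{thm:intro2}
Assume \textup{(a)--(d)}, and let $H$ be any compact subgroup of $\GL_2(L)$. Then $\pi|_H$ is admissible if and only if the image of $H$ in $\mathrm{PGL}_2(L)$ contains an open subgroup of an elliptic maximal torus.
\end{theorem}

The case of the torus $L(\Theta)^\times$ is Zhao's theorem; the main point here is the converse. For example, let $[L:L_0]=2$ and let $D_0\subset\mathrm M_2(L)$ be the quaternion division algebra over $L_0$. Then $D_0^\times$ is transitive on $\mathbb P^1(L)$, so every principal series is admissible on $\cO_{D_0}^\times$, but $\pi$ is not.

Let us sketch the proofs. Deep congruence subgroups act almost commutatively, which allows one to attach to $\pi$ a support in a space of valuations. Sorgdrager showed that the leading symbols of the Casimir element act nilpotently on $\gr\pi^\vee$. Building on his argument, we show that the whole Casimir element, viewed as a Witt vector, vanishes on the support. For vectors fixed by the diagonal torus this becomes a discrete wave equation, and linear growth follows. A complex modelled on Herr's complex then shows that the slope is additive in extensions of copies of $\pi$. To compute it, we take the tensor square of the patched module over the deformation ring. The Casimir elements of the two factors agree on it. Taking invariants under the elliptic torus in one factor and the split torus in the other reduces the formula to a comparison of two volumes. The same square gives Theorem \ref{thm:intro2}, which is analogous to Kobayashi's criterion for real groups \cite{Ko}.

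Supports are treated in \S\ref{sec:support}, linear growth in \S\ref{sec:wave}, and additivity in \S\ref{sec:vanishing}. The local forms of the two theorems are proved in \S\ref{sec:slope} and \S\ref{sec:adm}, and are applied to $\pi$ in \S\ref{sec:global}.

\subsection{Notation}
Outside \S\ref{sec:global} we only need $p>2$. Let $e$ be the ramification index of $L$. Let $E/\Q_p$ be a sufficiently large finite extension, with integers $\cO$, uniformizer $\varpi_E$ and residue field $\F$. Fix $\tau:L\hookrightarrow E$. Duals of smooth representations are regarded as right modules, and $\bM=M/\varpi_E$.

Put $G=\GL_2(L)$, $K=\GL_2(\cO_L)$, $K_n=1+\varpi^n\mathrm M_2(\cO_L)$, and let $Z_1$ be the center of $K_1$. Let $T_0\subset K$ be the diagonal torus, $T_c=T_0\cap K_c$, and $t=\mathrm{diag}(\varpi,1)$. Write
\[
g(x,y)=\begin{pmatrix}1&x\\y&1\end{pmatrix},\quad n(x)=g(x,0),\quad\bar n(y)=g(0,y),
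\]
and $N_a=n(\varpi^a\cO_L)$, $\bN_b=\bar n(\varpi^b\cO_L)$. Let $\se,\sh,\sff$ be the standard basis of $\mathfrak{sl}_2$.

\section{Supports}\label{sec:support}

\subsection{The statement}
Let $\fg$ be a Lie algebra over $\Z_p$, free of rank $N$. Put $G_m=\exp(p^m\fg)$ and $\Lambda_m=\cO\ps{G_m}$ for $m\geq1$. Let $A=\F\ps{\fg}$ be the Iwasawa algebra of the additive group $\fg$, with maximal ideal $\fm$ and Dirac measures $\delta_x$. For a submodule $\fk\subset\fg$ let $I_\fk=(\delta_x-1:x\in\fk)$.

If $a$ is a measure on $p^{-j}\fg$ and $m>j$, let $a^{(m)}$ be its image under $x\mapsto\exp(p^mx)$. The Campbell--Hausdorff formula gives
\begin{equation}\label{eq:BCH}
(ab)^{(m)}\equiv a^{(m)}b^{(m)}\quad\text{modulo the ideal generated by }G_{2(m-j)}-1.
\end{equation}
Let $\pi$ be a smooth representation of $G_1$ over $\F$. For $m\geq j$, the ring $A$ acts on $\pi^{G_{m+j}}$ through $a\mapsto a^{(m)}$. For an ideal $\fa\supset I_{p^j\fg}$, we write $\pi_m[\fa]$ for the subspace killed by $\fa$.

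A \emph{valuation} will mean a valuation $\xi:A\to[0,\infty]$, possibly with a kernel, such that $\xi(\fm)>0$. The value on an ideal is the least value on its elements. We say that $\xi$ is \emph{trivial on} $\fk$ if $\xi(I_\fk)=\infty$. It extends to the perfection $A^{\rm perf}=\bigcup_j\F\ps{p^{-j}\fg}$.

The $p$-adic completion $W$ of $\bigcup_j\cO\ps{p^{-j}\fg}$ is the ring of $\cO$-Witt vectors of $A^{\rm perf}$. For $s>0$,
\[
\xi_s\Big(\sum_i\varpi_E^i[c_i]\Big)=\min_i\big(\xi(c_i)+is\big)
\]
is a multiplicative valuation on $W[1/p]$ \cite[\S1.4]{FF}. Fix a basis $(x_i)$ of $\fg$. For $P\in\mathrm{Sym}(\fg\otimes E)$, let $P_n\in W[1/p]$ be obtained by replacing $x_i$ with the $n$th partial sum of the series $\log\delta_{x_i}$. The $P_n$ converge for $\xi_s$, uniformly when $\xi(\fm)$ is bounded away from $0$. We identify $P$ with the limit and put
\[
\cZ(P)=\{\xi:\ \xi_s(P)=\infty\text{ for all }s>0\}.
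\]
Since $\xi_s(P_n)$ is concave in $s$, it is enough to check this for one $s$.

Let $M\neq0$ be a finitely generated $\Lambda_1$-module without $p$-torsion. Fix $c\geq1$ and put $b_i=\exp(p^cx_i)-1$. For large real $S$, let $\val_S$ be the valuation on $\Lambda_c$ that gives weight $p^c$ to each $b_i$ and weight $S$ to $\varpi_E$. Its graded ring is a polynomial ring over $\F$ in the symbols of $\varpi_E$ and the $b_i$. The completion of $\Lambda_c[1/p]$ is one of the Banach distribution algebras of \cite[\S4]{ST}. We write $\val_\infty$ for the corresponding valuation modulo $\varpi_E$.

Give $M$ the quotient filtration from a finite set of generators, and let $\val_S(\lambda|M)$ be the least amount by which $\lambda$ raises it. Changing $c$ changes this filtration by an amount bounded independently of $S$. For $0<s\leq\infty$ put
\[
\nu_s(a)=\liminf_{m\to\infty}p^{-m}\val_{sp^m}(a^{(m)}|M),\qquad\nu=\nu_\infty .
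\]
By \eqref{eq:BCH}, $\nu_s$ is a \emph{semivaluation}: it is ultrametric and $\nu_s(ab)\geq\nu_s(a)+\nu_s(b)$. It extends by continuity to $W$, and $\nu$ is defined on $A^{\rm perf}$. We write $\hat\nu_s(a)=\lim_k\nu_s(a^k)/k$.

\begin{theorem}\label{thm:support}
Let $\pi=\bM^\vee$. Assume that $M\otimes_{\Lambda_1}D(G_1,E)$ is killed by an element of $U(\fg)\otimes E$ with principal symbol $P$. Let $\fa,\fb,\fc\subset\fm$ be ideals such that $\xi(\fb)\geq\xi(\fa)$ for every $\xi\in\cZ(P)$ with $\xi(\fc)=\infty$. Let $\varepsilon,C>0$. Then for all large $k$:
\begin{enumerate}
\item[(i)] $\fb^{\lceil(1+\varepsilon)k\rceil}\subset\fc+\fa^k+\{a\in A:\nu(a)>Ck\}$;
\item[(ii)] $\fb^{\lceil(1+\varepsilon)k\rceil}$ kills $\pi_m[\fc+\fa^k+\fm^{\lceil Ck\rceil}]$ for all large $m$.
\end{enumerate}
\end{theorem}

\subsection{The proof}
Part (i) of the next lemma is Sorgdrager's \cite{So1}, following \cite{ST}.

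\begin{lemma}\label{lem:strict}
Let $u$ lie in the maximal ideal of $\Lambda_c$, and let $\alpha>0$ satisfy $\val_\infty[u,b_i]>\alpha+p^c$ for all $i$. The following hold for all large $S$.
\begin{enumerate}
\item[(i)] $\val_S(\varpi_Ex)=S+\val_S(x)$ for $x\in M$.
\item[(ii)] Suppose that $\val_S(u^k-u')>k\alpha$ and $\val_S(u'^{\,l}|M)>kl\alpha$ for some $u'\in\Lambda_c$ and $k,l\geq1$. Then $\val_\infty(u^i|M)\geq i\alpha-O(1)$ as $i\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a presentation $\overline F_2\to\overline F_1\to\overline F_0\to\bM$ by finite filtered free modules that is exact on graded modules. Since $M$ has no $p$-torsion, it lifts to an exact sequence over $\Lambda_c$ presenting $M$. Once $S$ is large, the finitely many matrix entries have the same symbols as their reductions. The graded complex is then obtained by adjoining the symbol of $\varpi_E$, so it is exact. Hence $\gr_SM=(\gr_\infty\bM)[\gr\varpi_E]$, which gives (i).

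For (ii), let $\Lambda'=\Lambda_c\ps{z}$ with $z$ central, and put $w=u+z$. Every element of $\Lambda'$ is uniquely $\sum\lambda_iw^i$. Give it the valuation $\val'_S=\min_i(\val_S\lambda_i+i\alpha)$. By the hypothesis on $u$, for large $S$ this makes $\Lambda'$ a complete filtered ring with graded ring $(\gr_S\Lambda_c)[w]$. Let $z$ act on $M$ by $0$. The argument above, applied to $\Lambda'$, gives $\gr'_SM=(\gr'_\infty\bM)[\gr\varpi_E]$.

The operator $u'$ acts on $\gr'_SM$ in degree $k\alpha$ as $w^k$. Thus $w^{kl}$ kills the generators of $\gr'_SM$, and so it kills $\gr'_\infty\bM$. It follows that $\gr'_\infty\bM$ is finite over $\gr_\infty\Lambda_c$. Therefore $\val'_\infty$ is a good filtration over $\F\ps{G_c}$, and it differs from $\val_\infty$ by a bounded amount. Since $u$ raises $\val'_\infty$ by $\alpha$, we are done.
\end{proof}

By (i), $\nu_s$ extends to $W[1/p]$.

\begin{lemma}\label{lem:tilt}
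For $a\in A^{\rm perf}$ and $0<s<\infty$ we have $\hat\nu_s([a])=\nu(a)$.
\end{lemma}

\begin{proof}
Let $|\F|=p^h$. Both sides are multiplied by $p^h$ when $a$ is replaced by $a^{p^h}$, because $(a^{p^h})^{(m)}=a^{(m+h)}$. So it suffices to show, for $0<r<s$, that if one side exceeds $r$ then the other is at least $r$. In doing so we may replace $[a]$ by a lift $\tilde a\in\cO\ps{p^{-j}\fg}$.

The commutator $[a^{(m)},b_i]$ has valuation at least $p^{m-j+c}$. Choose $c$ with $p^{c-j}>r+2$. For large $m$, commutation with $a^{(m)}$ then raises $\val_\infty$ by at least $(r+1)p^m$, and commutation with $\tilde a^{(m)}$ raises $\val_{sp^m}$ by at least $rp^m$.

If $\nu(a)>r$, then $\tilde a^{(m)}$ sends the generators of $M$ to elements with $\val_{sp^m}\geq rp^m$. The commutator estimate gives $\nu_s(\tilde a)\geq r$.

Conversely, suppose that $\nu_s(\tilde a^{\,l})>lr$. Let $\sigma$ be the Frobenius on coefficients. For large $m$ and all $k\geq0$ we have
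\begin{equation}\label{eq:Jacobson}
\val_\infty\big((a^{(m)})^{p^k}-(\sigma^ka)^{(m+k)}\big)\geq(r+1)p^{m+k}.
\end{equation}
This follows by induction on $k$ from \eqref{eq:BCH} and the commutator estimate, since in characteristic $p$ the element $(x+y)^p-x^p-y^p$ is a sum of commutators of length $p$ in $x,y$. Fix a large $m$ and a much larger multiple $k$ of $h$. Apply Lemma \ref{lem:strict}(ii) with $u=\tilde a^{(m)}$, $\alpha=rp^m$, $u'=\tilde a^{(m+k)}$, $S=sp^{m+k}$, and with $p^k$ in place of $k$. By \eqref{eq:Jacobson} we get
\[
\val_\infty(a^{(m+ih)}|M)\geq rp^{m+ih}-O(1)\qquad(i\to\infty).
\]
Letting $m$ run over the classes modulo $h$ gives $\nu(a)\geq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
We first show that every valuation $\xi\geq\nu$ lies in $\cZ(P)$. Take $S=sp^m$. By Lemma \ref{lem:strict}(i), $M$ embeds isometrically in the completion of $M[1/p]$, which is killed by the given element of $U(\fg)\otimes E$. Multiply that element by $p^{m\deg P}$. It becomes $P$ evaluated at the elements $p^mx_i=\log\exp(p^mx_i)$, plus $p^m$ times terms of lower degree in them. Now $\val_S(p^mx_i)\geq-O(p^m)$, while $\val_S(p^m)\geq msp^m$. Estimating the tails of the logarithms, we obtain $\nu_s(P_n)\to\infty$ as $n\to\infty$.

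Write $P_n=\sum_i\varpi_E^i[c_{n,i}]$. For $s$ outside a countable set, the finite numbers $\nu(c_{n,i})+is$ are distinct for each $n$. Lemma \ref{lem:tilt} then gives
\[
\nu_s(P_n)\leq\hat\nu_s(P_n)=\min_i\big(\nu(c_{n,i})+is\big)\leq\xi_s(P_n).
\]
So $\xi\in\cZ(P)$.

Choose $r>2C/\varepsilon$. Let $\nu'(a)$ be the supremum of $\min_i(k_ir+\nu(g_i))$ over all finite expressions $a\equiv\sum a_ig_i\bmod\fc$ with $a_i\in\fa^{k_i}$ and $g_i\in A$. This is a semivaluation on $A$. By the spectral radius formula \cite[Thm.~1.3.1]{Be}, $\lim_k\nu'(a^k)/k$ is the minimum of $\xi(a)$ over the valuations $\xi\geq\nu'$. Such a $\xi$ lies in $\cZ(P)$ and has $\xi(\fc)=\infty$ and $\xi(\fa)\geq r$, so $\xi(\fb)\geq r$. As $\fb$ is finitely generated, $\nu'>(1+\varepsilon/2)kr$ on $\fb^{\lceil(1+\varepsilon)k\rceil}$ for large $k$. In a corresponding expression, each term has $k_i\geq k$ or $\nu(g_i)>\varepsilon kr/2$. This proves (i).

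The space in (ii) is fixed by $G_{m+j}$ for some $j$ with $p^j=O(k)$. So it is orthogonal to the elements of $\bM$ of valuation at least $Np^{m+j}$. Hence (ii) follows from (i) with a larger constant.
\end{proof}

\begin{corollary}\label{cor:level}
Keep the hypothesis of Theorem \ref{thm:support}. Let $\fk\subset\fg$ be a submodule such that every $\xi\in\cZ(P)$ trivial on $\fk$ is trivial on $\fg$. Then there is $j$ such that, for all large $m$, every vector fixed by $\exp(p^m\fk)$ is fixed by $G_{m+j}$.
\end{corollary}

\begin{proof}
Take $\fa=0$, $\fb=\fm$, $\fc=I_\fk$, $\varepsilon=1$, $C=Np^2$ and $k=p^i$. For large $m$, a vector fixed by $\exp(p^m\fk)$ and $G_{m+i+2}$ is then fixed by $G_{m+i+1}$. Conclude by descending induction on the level.
\end{proof}

\subsection{Coordinates}
Let $(a_i)$ be a $\Z_p$-basis of $\cO_L$, with trace-dual basis $(a_i^*)$. If $\fg$ is an $\cO_L$-module, the $\tau$-component of $x\in\fg$ in $\fg\otimes E$ corresponds to
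\[
\ell(x)=\sum_i\tau(a_i^*)\log\delta_{a_ix}.
\]
We have $\ell(ax)=\tau(a)\ell(x)$. From now on we rescale $s$ so that $\xi_s(\tau(\varpi))=s$. The next lemma is a form of the functional equation lemma for formal groups \cite{Ha}.

\begin{lemma}\label{lem:coord}
There are coordinates $Y_n$ $(n\in\Z/d)$ of the power series ring $\F\ps{\cO_L}$, and an integer $c_0$, such that the elements $y_n=Y_n^{p^{\lfloor n/e\rfloor}}$ $(n\in\Z)$ satisfy
\[
\xi_s(\ell(1))=c_0s+\min_{n\in\Z}\big(\xi(y_n)-ns\big)
\]
for all $\xi$ and $s$. Each $Y_n$ is an eigenvector of $[\F_q^\times]$ for a character of order $q-1$.
\end{lemma}

\begin{proof}
First let $L$ be unramified. Let $\ell_j$ be the series $\ell(1)$ for the embedding $\sigma^{-j}\tau$. Let $\varphi$ act by $\sigma$ on coefficients and by $\delta_a\mapsto\delta_{pa}$. Then $\varphi(\ell_{j+1})=p\ell_j$. There are unique series $\widetilde Y_j$ over $W(\F)[1/p]$, without constant term, such that
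\[
\ell_j=\mathcal L_j(\widetilde Y):=\sum_{n\geq0}p^{-n}\widetilde Y_{j+n}^{\,p^n}.
\]
Their linear terms are integral and form a basis modulo $p$. By uniqueness they are eigenvectors of the stated kind. They satisfy
\[
p\widetilde Y_j=\mathcal L_{j+1}(\varphi\widetilde Y)-\mathcal L_{j+1}(\widetilde Y^p).
\]
The right side is divisible by $p$ when $\widetilde Y$ is replaced by any integral series, and $\varphi$ acts in degree $k$ by $p^k\sigma$. So $\widetilde Y_j$ is integral, by induction on the degree. Let $Y_j$ be its reduction. Letting $k\to\infty$ in $\ell_0=p^k\varphi^{-k}(\ell_{-k})$ gives $\ell_0=\sum_{n\in\Z}p^{-n}[Y_n^{p^n}]$.

In general, let $L_0$ be the maximal unramified subfield. Choose an $\cO_{L_0}$-basis of $\cO_L$ whose trace-dual basis has the form $(\gamma\varpi^{-i})_{0\leq i<e}$, and apply the unramified case to each summand. Give the $n$th coordinate of the $i$th summand the index $i+en$. Then $\ell(1)=\sum_n\gamma_n[y_n]$, where $\gamma_n\in E$ has the valuation of $\gamma\varpi^{-n}$. The formula follows for all but countably many $s$, and then for all $s$ by continuity.
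\end{proof}

In particular, $\xi_s(\ell(x))=\infty$ only if $\xi$ is trivial on $\cO_Lx$.

\section{Linear growth}\label{sec:wave}

From now on $\fg=\mathfrak{sl}_2(\cO_L)$. Let $\Delta$ denote both the Casimir element for the embedding $\tau$ and its symbol $\ell(\sh)^2+4\ell(\se)\ell(\sff)$.

\begin{definition}\label{def:family}
Let $R=\cO\ps{X_1,\dots,X_{2d}}$. A \emph{flat family} is a nonzero compact $R[G]$-module $M$ with a central character such that:
\begin{enumerate}
\item[(i)] $\bM$ is finite projective over $\F\ps{K/Z_1}$;
\item[(ii)] $M$ is flat over $R$;
\item[(iii)] $\Delta$ acts on $M\otimes_{\Lambda_1}D(G_1,E)$ as a rigid analytic function of $X_1,\dots,X_{2d}$ on the open unit polydisc.
\end{enumerate}
\end{definition}

Until \S\ref{sec:global} we fix a flat family and put $\Omega=\bM^\vee$ and $\pi=\Omega[\fm_R]$. Then $\Omega$ is injective both over $K/Z_1$ and over $R/\varpi_E$. Theorem \ref{thm:support} applies to $\pi$, with the module $M/(X_1,\dots,X_{2d})$ and $P=\Delta$.

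A power of $\fm_R$ kills the $G_1$-coinvariants of $\bM$. So there is $C$ such that
\begin{equation}\label{eq:Rlevel}
\fm_R^{Cp^m}\text{ kills }\Omega^{G_m}\text{ for all }m.
\end{equation}
Since $\dim\Omega^{G_m}\asymp p^{3dm}$, it follows that $\dim\pi^{G_m}\gg p^{dm}$.

Let $\pi'$ be an admissible representation of $G$ with a central character, and let $n_0\geq c\geq4e$. Consider the following property.
\begin{quote}
$\mathrm N(c,n_0)$: for every $n\geq n_0$ divisible by $e$ and all $u,w\in\varpi^n\cO_L$, the operator $(n(u)-1)(\bar n(w)-1)$ kills $\pi'^{\,T_cK_{n+4e}}$.
\end{quote}

\begin{lemma}\label{lem:N}
There is $j$ such that $\pi$ satisfies $\mathrm N(em,e(m+j))$ for all large $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coord}, a valuation in $\cZ(\Delta)$ that is trivial on $\cO_L\sh$ is trivial on $\cO_L\se$ or on $\cO_L\sff$. Apply Theorem \ref{thm:support}(ii) with $\fa=0$, $\fb=I_{\cO_L\se}I_{\cO_L\sff}$, $\fc=I_{\cO_L\sh}$, $\varepsilon=1$, $C=3dp^5$ and $k=p^{j-1}$.
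\end{proof}

\begin{proposition}\label{prop:wave}
Suppose that $\pi'$ satisfies $\mathrm N(c,n_0)$, and put $k_0=2n_0+4e$. Then for every $v\in\pi'^{\,T_c}$ and all $a,b\in\Z$ with $a+b\geq k_0$,
\begin{equation}\label{eq:wave}
\big(g(u,w)-g(u,0)-g(0,w)+1\big)v=0\qquad(u\in\varpi^a\cO_L,\ w\in\varpi^b\cO_L).
\end{equation}
\end{proposition}

\begin{proof}
We use the identity
\begin{equation}\label{eq:matrix}
g(x,y)g(u,w)=g\Big(\frac{x+u}{1+yu},\frac{y+w}{1+xw}\Big)\,\mathrm{diag}(1+xw,1+yu).
\end{equation}
It shows that \eqref{eq:wave} holds if $v$ is fixed by $N_a$ or by $\bN_b$. So it holds when $a+b$ is large. Suppose that it fails for $(a,b)$, with $k=a+b\geq k_0$ maximal. Replacing $v$ by a translate under a power of $t$, we may assume $|a-b|\leq1$. Let $n$ be the multiple of $e$ with $\lfloor k/2\rfloor-2e<n\leq\lfloor k/2\rfloor-e$. Then $n\geq n_0$ and $2n+4e>k$. Thus \eqref{eq:wave} holds for $(n+4e,n)$ and for $(n,n+4e)$.

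Put $\phi(x,y)=g(x,y)v$ for $x,y\in\varpi^n\cO_L$, and consider
\[
v'=\phi(x_1,y_1)-\phi(x_1,y_0)-\phi(x_0,y_1)+\phi(x_0,y_0).
\]
Multiply the two known cases of \eqref{eq:wave} by $g(x,y)$ and use \eqref{eq:matrix}. We find that $v'$ depends on each of $x_0,x_1,y_0,y_1$ only modulo $\varpi^{n+4e}$. The group $T_cK_n$ acts on $\phi(x,y)$ by M\"obius transformations of $x$ and of $y$ separately. So $v'$ is fixed by $T_cK_{n+4e}$. Moreover, for $u,w\in\varpi^n\cO_L$, the element $n(u)$ acts on $v'$ by translating the $x_i$ by $u$, and $\bar n(w)$ acts by translating the $y_i$ by $w$.

Let $\partial_u,\partial'_w$ be the difference operators in the two variables. Property $\mathrm N(c,n_0)$ now gives $\partial_u^2\partial_w'^{\,2}\phi=0$. Since $\partial_{pu}=\partial_u^p$, equation \eqref{eq:wave} holds for $(n+e,n+e)$. But $n+e\leq\min(a,b)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:jump}
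In the setting of Proposition \ref{prop:wave}, let $a\leq a'\leq a+c$ and let $v$ be fixed by $T_cN_{a'}$. For $u\in\varpi^a\cO_L$, the vector $(n(u)-1)v$ is fixed by $N_{a'}$, $T_c$ and $\bN_{k_0-a}$.
\end{corollary}

\begin{proof}
The first two assertions are clear. For $w\in\varpi^{k_0-a}\cO_L$ we have $g(u,w)v=\bar n(w)n\big(u/(1-uw)\big)v=\bar n(w)n(u)v$. So the third is \eqref{eq:wave}.
\end{proof}

Let $\chi:T_0\to\F^\times$ be a character. For $a+b\geq c\geq1$, let $V(a,b)$ be the $\chi$-eigenspace of $[\F_q^\times]^2$ in $\pi'^{\,N_aT_c\bN_b}$. Since $tV(a,b)=V(a+1,b-1)$, its dimension $g_c(n)$ depends only on $n=a+b$. The function $g_c$ is convex, because $V(a+1,b)\cap V(a,b+1)=V(a,b)$.

Suppose that $\mathrm N(c,n_0)$ holds. Corollary \ref{cor:jump} embeds $V(a+1,b)/V(a,b)$ in $V(a+1,k_0-a)^q$. So the increments of $g_c$ are bounded, and $g_c$ is eventually affine. The same then holds for smaller $c$, by convexity. Write $\sigma_c(\pi',\chi)$ for the eventual slope. For large $a+b$ we have $V(a+1,b+1)=V(a+1,b)+V(a,b+1)$. Hence $\pi'^{\,T_c}$ is finitely generated over $\F[t^{\pm1}]$, and
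\begin{equation}\label{eq:rank}
\sigma_c(\pi',\chi)\text{ is the rank over }\F[t^{\pm1}]\text{ of the $\chi$-part of }\pi'^{\,T_c}.
\end{equation}
By Lemma \ref{lem:N} this applies to $\pi$ for every $c$. We put $\mu(\chi)=\sigma_1(\pi,\chi)$.

\section{Cohomology of the split torus}\label{sec:vanishing}

Let $J^0\to\dots\to J^{2d}$ be the Koszul complex of $X_1,\dots,X_{2d}$ on $\Omega$. It is a $G$-equivariant resolution of $\pi$ whose terms are injective over $K/Z_1$. Let $P_\bullet$ be its dual, placed in cohomological degrees $[-2d,0]$.

\begin{proposition}\label{prop:vanishing}
Let $r$ be large and $\widetilde T=\exp(p^r\cO_L\sh)$. Then $H^i(\widetilde T,\pi)$ is a torsion $\F[t^{\pm1}]$-module for every $i>0$.
\end{proposition}

\begin{proof}
We may replace $t$ by $t_p=\mathrm{diag}(p,1)$, since suitable powers of the two act in the same way.

\textbf{Step 1: localized modules.} For $a,b\in\{r-1,r,r+1\}$ consider the uniform group $H(a,b)=N_{ea}\widetilde T\bN_{eb}$. Through $g(x,y)$, the quotient $H(a,b)/\widetilde T$ is $p^a\cO_L\times p^b\cO_L$, with the diagonal M\"obius action. Let $D=\F\ps{p^a\cO_L}$, with group coordinates $Y_i=\delta_{p^aa_i}-1$ and the degree valuation. Define $D'$ and $Z_j$ likewise for the second factor.

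Put $B=p^{r-2}-1$. The Lie lattice $\mathfrak l$ of $H(a,b)$ satisfies $[\mathfrak l,\mathfrak l]\subset p^{r-2}\mathfrak l$. So for $g\in H(a,b)$, the commutator $[g,Y_i^{p^k}]$ raises the valuation on $D$ by at least $(B+1)p^k$. If $g\in\widetilde T\bN_{eb}$, then $g$ fixes $1\in D$, and so $g-1$ raises the valuation by at least $B$.

For a nonempty set $I$ of indices, put $y=\prod_{i\in I}Y_i$ and let $D_I$ be the completion of $D[1/y]$. By the commutator estimate, $g\mapsto\lim_ky^{-p^k}gy^{p^k}$ extends the action to $D_I$, with the same bounds. These modules form a \v Cech complex $\cA$, and there is an equivariant exact sequence
\begin{equation}\label{eq:Cech}
0\to D\to\cA^0\to\dots\to\cA^{d-1}\to C\to0 .
\end{equation}
Here $C$ is spanned by the monomials with all exponents negative, and the sequence splits monomial by monomial. Define $D'_I$, $\cA'$ and $C'$ in the same way.

\textbf{Step 2: a two-term complex.} Let $H=H(r,r)=G_r$, and let $\Lambda=\F\ps{H}$, with maximal ideal $\fm_H$. Let $\mathbf k=\F(\lambda)$ with $\lambda$ transcendental. Let $X$ be the tensor product, with scalars extended to $\mathbf k$, of one of $D,D_I,C$ and one of $D',D'_{I'},C'$. Give a monomial of bidegree $(\alpha,\beta)$ the valuations
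\[
\val^0=\alpha+\beta,\qquad\val^1=\alpha/p+p\beta .
\]
Let $X^0$, $X^1$ and $X^{01}$ be the completions for $\val^0$, for $\val^1$, and for their minimum.

The groups $H$ and $H_1=t_pHt_p^{-1}=H(r+1,r-1)$ lie in $H_2=H(r,r-1)$. The module $X$ for $H_2$ is induced from the one for $H$, and also from the one for $H_1$, with valuations matching up to a bounded shift. Conjugation by $t_p$ therefore gives an isomorphism of complexes
\[
\varphi:P_\bullet\otimes_\Lambda X^0\longrightarrow P_\bullet\otimes_\Lambda X^1,\qquad\val^1(\varphi x)=\val^0(x)+O(1).
\]
Let $\cF(X)$ be the total complex of $\varphi-\lambda:P_\bullet\otimes_\Lambda X^{01}\to P_\bullet\otimes_\Lambda X^1$, with the two terms in degrees $0$ and $1$. This construction preserves the exactness of \eqref{eq:Cech} in either factor.

\textbf{Step 3: $\cF(D_I\otimes D'_{I'})$ is acyclic.} Take $i\in I$ and $j\in I'$. Theorem \ref{thm:support}(i), with the ideals used in Lemma \ref{lem:N}, gives a power $k$ of $p$ and an element
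\[
\theta\in(\delta_{a_i\se}-1)^k(\delta_{a_j\sff}-1)^k+I_{\cO_L\sh}\quad\text{with}\quad\nu(\theta)>4p^2k .
\]
Here $k$ does not depend on $r$, and we take $r$ so large that $B>5p^2k$. For large $m$ put $k'=kp^{m-r}$. Then $\theta^{(m)}$ maps $\pi^\vee$ into $\pi^\vee\fm_H^{4p^2k'}$, and it is central in $\Lambda$ modulo $\fm_H^{4p^2k'}$. Choose bases of the $P_n$. The Artin--Rees lemma gives, degree by degree, $\Lambda$-linear maps $h:P_n\to P_{n+1}$ such that
\[
\partial h+h\partial\equiv\theta^{(m)}\cdot\mathrm{Id}\pmod{\fm_H^{3p^2k'}}.
\]
The ideal $\fm_H$ raises both valuations on $X$ by at least $1/p$. With the bounds of Step 1, this shows that $\partial h+h\partial$ differs from multiplication by $Y_i^{k'}\otimes Z_j^{k'}$ by an operator raising both valuations by at least $3pk'$. That monomial is invertible, and its two valuations are at most $(p+1/p)k'$. So $\partial h+h\partial$ is invertible on $P_\bullet\otimes X^{01}$ and on $P_\bullet\otimes X^1$. Both complexes are therefore acyclic.

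\textbf{Step 4: $\cF(D\otimes C')$ and $\cF(C\otimes D')$ are acyclic.} On the monomials of $D\otimes C'$, the difference $\val^0-\val^1$ is nonnegative and tends to infinity. So $X^{01}=X^1$. On each term, $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ raises $\val^1$ by at least $1$, the map $\varphi_2$ is continuous of finite rank, and both are defined over $\F$. Then $\lambda-\varphi_1$ is invertible. The invertibility of $\lambda-\varphi$ reduces to the nonvanishing of a finite determinant, which lies in $1+\lambda^{-1}\F[\lambda^{-1}]$. For $C\otimes D'$, argue in the same way with $\varphi^{-1}$ and $\val^0$.

\textbf{Step 5.} By Steps 3 and 4 and \eqref{eq:Cech}, there are quasi-isomorphisms
\[
\cF(D\otimes D')\simeq\cF(D\otimes\cA')\simeq\cF(C\otimes\cA')[-d]\simeq\cF(C\otimes C')[1-2d].
\]
The module $C\otimes C'$ is discrete, so $\varphi-\lambda$ is injective on $P_\bullet\otimes(C\otimes C')$. Thus the last complex has no cohomology in negative degrees. On the other hand, for $X=D\otimes D'$ both terms of $\cF(X)$ are $\Hom_\F((J^\bullet)^{\widetilde T},\mathbf k)$, and $\varphi$ is the transpose of $t_p^{-1}$. Let $t_p^{-1}$ act on $\mathbf k$ by $\lambda$. Then $\mathbf k$ is an injective $\F[t_p^{\pm1}]$-module, and
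\[
H^{-i}\big(\cF(D\otimes D')\big)=\Hom_{\F[t_p^{\pm1}]}\big(H^i(\widetilde T,\pi),\mathbf k\big).
\]
This vanishes for $i>0$, as required.
\end{proof}

\begin{corollary}\label{cor:additive}
Let $\pi'$ have a central character and be an iterated extension of $l$ copies of $\pi$. For every $c\geq1$, the $\chi$-part of $\pi'^{\,T_c}$ has rank $l\,q^{c-1}\mu(\chi)$ over $\F[t^{\pm1}]$.
\end{corollary}

\begin{proof}
The smooth representation $\Pi=\pi\otimes_{\F[t^{\pm1}]}\F(t)$ of the pro-$p$ group $T_1/Z_1$ has no cohomology above degree $2d$. In the highest degree where its cohomology is nonzero, corestriction from any open subgroup is surjective. By Proposition \ref{prop:vanishing}, that degree is not positive. So $\Pi$ is injective, and so is each of its $\chi$-parts. The result follows.
\end{proof}

\section{The slope}\label{sec:slope}

\subsection{The square of the family}
Put $M^{(2)}=M\widehat\otimes_RM$ and $\Omega^{(2)}=(M^{(2)}/\varpi_E)^\vee$. The group $G\times G$ acts on them. The module $M^{(2)}$ is finitely generated over $\cO\ps{G_1\times G_1}$ and has no $p$-torsion. By Definition \ref{def:family}(iii), the Casimir elements $\Delta_1,\Delta_2$ of the two factors act in the same way. So Theorem \ref{thm:support} applies to $M^{(2)}$ with $P=\Delta_1-\Delta_2$.

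In the second factor we use the lattice $\fg$. In the first we use
\[
\fg'=\cO_L\Theta\oplus\cO_L\sh\oplus\cO_L\se,\qquad\Theta=\se+\varpi\sff,
\]
which has index $q$ in $\fg$. We write $A'$, $\fm'$, $G'_m$ for the corresponding objects. Put $\Gamma_m=\exp(p^m\cO_L\Theta)$. It has index $2p^{dm}$ in $L(\Theta)^\times/L^\times$.

Let $w_{2n}$ and $w_{2n+1}$ be the elements $y_n$ of Lemma \ref{lem:coord} for $\cO_L\sh$ and $\cO_L\se$ in the first factor. Let $y_n$ and $z_n$ be those for $\cO_L\se$ and $\cO_L\sff$ in the second, with coordinates $Y_n$ and $Z_n$. If $\xi$ is trivial on $\cO_L\Theta$, then $\Delta_1$ becomes $\ell(\sh)^2-4\ell(\se)^2/\tau(\varpi)$. The valuations of these two terms are piecewise affine in $s$, with slopes of different parity. Hence
\begin{equation}\label{eq:D1}
\xi_s(\Delta_1)=2c_0s+\min_n\big(2\xi(w_n)-ns\big).
\end{equation}
If $\xi$ is trivial on $\cO_L\sh$ in the second factor, then
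\begin{equation}\label{eq:D2}
\xi_s(\Delta_2)=2c_0s+\min_{i,j}\big(\xi(y_iz_j)-(i+j)s\big).
\end{equation}

Formula \eqref{eq:D1} and Corollary \ref{cor:level} have two consequences. First, for large $m$,
\begin{equation}\label{eq:bounded}
\text{a vector of $\Omega^{(2)}$ fixed by $\Gamma_m\times G_m$ is fixed by }G'_{m+O(1)}\times1 .
\end{equation}
Second, $\pi^\vee$ is finite over $\F\ps{\Gamma_1}$, as in \cite{Zh}. Therefore
\[
\dim\pi^{\Gamma_m}=(2\rk(\pi)+o(1))p^{dm},\qquad\dim H^1(\Gamma_m,\pi)=o(p^{dm}).
\]
Since $\dim\pi^{G_m}\gg p^{dm}$, we have $\rk(\pi)>0$.

Put $\rho_m=p^{dm}\dim\Omega^{G_m}$. Let $\fb\subset A$ be an open ideal. By injectivity, $\Omega_m[\fb]$ has dimension $\dim\Omega^{G_m}\cdot\dim A/\fb$. By flatness over $R$, the $\fb$-torsion of $\Omega^{(2)}$ for the second factor is an iterated extension of that many copies of $\pi$, as a representation of the first factor. Let $\Omega'_m[\fb]$ be its space of $\Gamma_m$-invariants. As $m\to\infty$,
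\begin{equation}\label{eq:count2}
\dim\Omega'_m[\fb]\sim2\rk(\pi)\,\rho_m\dim A/\fb .
\end{equation}
Similarly, for an open ideal $\fa\subset A'$, let $\pi'(\fa,m)$ be the $\fa$-torsion of $\Omega^{(2)}$ at level $m$ for the first factor. It is a representation of the second factor, and an iterated extension of $q\dim\Omega^{G_m}\cdot\dim A'/\fa$ copies of $\pi$. By \eqref{eq:rank} and Corollary \ref{cor:additive},
\begin{equation}\label{eq:count1}
\sigma_{em}\big(\pi'(\fa,m),\chi\big)=\mu(\chi)\,\rho_m\dim A'/\fa .
\end{equation}

\subsection{Two polyhedra}
Choose positive rational numbers $(\omega_n)_{n\in\Z}$ that are strictly increasing and strictly convex, with $\omega_{n+2d}=q\omega_n$. A small perturbation of $q^{n/2d}$ will do. Let $\epsilon_n\in\mathbb R^d$ be the exponent vector of $y_n$, so that $\epsilon_{n+d}=q\epsilon_n$.

By the \emph{Newton polyhedron} of a subset of $\mathbb R_{\geq0}^{2d}$ we mean the closed convex hull of its sum with $\mathbb R_{\geq0}^{2d}$. Let $\cP'$ be the Newton polyhedron of the exponents of the $w_n^{2/\omega_n}$. Let $\cP$ be that of the points
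\[
\gamma_{ij}=(\epsilon_i,\epsilon_j)/\omega_{i+j}\qquad(i,j\in\Z).
\]
The linear map $\mathbf t:(\epsilon_i,\epsilon_j)\mapsto(\epsilon_{i+1},\epsilon_{j-1})$ preserves $\cP$ and volumes. Put
\[
V=\frac{\det(\epsilon_0,\dots,\epsilon_{d-1})^2}{(2d)!\,\omega_0\cdots\omega_{2d-1}} .
\]
The complement of $\cP'$ in the orthant is a simplex of volume $4^dV$. The complement of $\cP$ is described by a periodic form of the staircase triangulation of a product of simplices.

\begin{lemma}\label{lem:staircase}
Up to a null set, the complement of $\cP$ is the disjoint union of the $\mathbf t^{\Z}$-translates of $\binom{2d}{d}$ simplices, each of volume $(q-1)V$.
\end{lemma}

\begin{proof}
A \emph{path} is a sequence $(i_n,j_n)_{n\in\Z}$, nondecreasing in both entries, with $i_n+j_n=n$ and $i_{n+2d}=i_n+d$. Modulo $\mathbf t$ we may assume $i_0=0$, which leaves $\binom{2d}d$ paths. For such a path put $c_n=(\epsilon_{i_n},\epsilon_{j_n})$. The differences $c_{n+1}-c_n$, for $0\leq n<2d$, are the vectors $(\epsilon_{i+1}-\epsilon_i,0)$ and $(0,\epsilon_{i+1}-\epsilon_i)$ with $0\leq i<d$. Their determinant is $\pm(q-1)^2\det(\epsilon_0,\dots,\epsilon_{d-1})^2$. Since $c_{2d}=qc_0$, it also equals $\pm(q-1)\det(c_0,\dots,c_{2d-1})$. So the simplex spanned by $0$ and the $\gamma_{i_nj_n}$ has volume $(q-1)V$.

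Write a linear form as $(\epsilon_i,\epsilon_j)\mapsto\alpha_i+\beta_j$. Given a path, there is a unique form with $\alpha_{i_n}+\beta_{j_n}=\omega_n$. The increments of $\alpha$ and $\beta$ are the increments of $\omega$, distributed along the path. Hence the form is positive. By strict convexity, $\alpha_i+\beta_j>\omega_{i+j}$ off the path. So distinct paths define distinct facets of $\cP$.

Conversely, a ray through the interior of the orthant meets the boundary of $\cP$ on a supporting hyperplane. This is given by a form with $\alpha_i+\beta_j\geq\omega_{i+j}$ for all $i,j$. Letting $i$ or $j$ tend to infinity shows that all $\alpha_i,\beta_j$ are positive. So the face is spanned by the $\gamma_{ij}$ for which equality holds. Equality cannot hold at both $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$, because $\omega_{i+j}+\omega_{i'+j'}<\omega_{i+j'}+\omega_{i'+j}$. These pairs therefore form a periodic chain, which lies in a path.
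\end{proof}

For a Newton polyhedron $\mathcal Q$, let $I(\mathcal Q)$ be the ideal generated by the monomials with exponent in $\mathcal Q$. Put
\[
\fa_k=I_{\cO_L\Theta}+I(k\cP')\subset A',\qquad\fb_k=I_{\cO_L\sh}+I(k\cP)\subset A .
\]
Let $\fc\subset A'\widehat\otimes A$ be generated by $I_{\cO_L\Theta}\subset A'$ and $I_{\cO_L\sh}\subset A$.

\begin{lemma}\label{lem:compare}
Let $\varepsilon,C>0$. For large $k$, and then large $m$, a vector of $\Omega^{(2)}_m[\fc+(\fm',\fm)^{\lceil Ck\rceil}]$ that is killed by $\fa_k$ is killed by $\fb_{(1+\varepsilon)k}$. The same holds with $\fa$ and $\fb$ exchanged.
\end{lemma}

\begin{proof}
Let $\xi\in\cZ(\Delta_1-\Delta_2)$ with $\xi(\fc)=\infty$. Then \eqref{eq:D1} and \eqref{eq:D2} are equal for all $s$. For $r>0$, each $n$ attains the minimum of $r\omega_n-ns$ for some $s>0$. Thus the condition that this common function be at least $2c_0s+\min_n(r\omega_n-ns)$ can be read term by term on either side. This gives
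\begin{equation}\label{eq:gauge}
\min_n2\xi(w_n)/\omega_n=\min_{i,j}\xi(y_iz_j)/\omega_{i+j}.
\end{equation}
For large $B$, let $\cP_B$ be the Newton polyhedron of the finitely many $\gamma_{ij}$ of degree at most $B$. Let $\cP^B$ be obtained by adding all points of degree at least $B$. Then $\cP_B\subset\cP\subset\cP^B$. Choose $n_1$ clearing the denominators of the vertices of $\cP_B$, $\cP^B$ and $\cP'$. By \eqref{eq:gauge},
\[
\xi(I(n_1\cP_B))\geq\xi(I(n_1\cP'))\geq\xi(I(n_1\cP^B)).
\]
For each of these three polyhedra $\mathcal Q$, the ideal $I(k\mathcal Q)$ lies between two powers $I(n_1\mathcal Q)^{k/n_1+O(1)}$. Moreover, a point of $(1+\varepsilon)k\cP^B$ either lies in $k\cP_B$ or has degree at least $\varepsilon Bk$. Take $B$ large compared with $C/\varepsilon$ and apply Theorem \ref{thm:support}(ii), after decreasing $\varepsilon$.
\end{proof}

\subsection{The count}

\begin{theorem}\label{thm:slope}
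For every $\chi$ compatible with the central character of $\pi$,
\[
\mu(\chi)=\binom{2d}{d}\frac{\rk(\pi)}{2^{2d-1}} .
\]
\end{theorem}

\begin{proof}
Fix a small $\varepsilon>0$ and a large integer $a$. Then take $k=p^i$ large, and then $m$ large. Put $l=m+i$. Implied constants below do not depend on $a$, $k$ or $m$. Let $\fq_a\subset A$ be generated by the $Y_n^{kp^a}$ and $Z_n^{kp^a}$.

The $\mathbf t^n$-translates of the simplices of Lemma \ref{lem:staircase} have size $O(p^{n/e})$ in the first $d$ coordinates and $O(p^{-n/e})$ in the last $d$. They lie in the box $[0,p^a]^{2d}$ for $|n|\leq ea-O(1)$. Beyond that range, the volumes of their intersections with the box decay geometrically. Counting lattice points, we get for fixed $\kappa\in[1/2,2]$ and large $k$
\begin{align}
\dim A'/\fa_k&=(4^dV+o(1))k^{2d},\label{eq:vol1}\\
\dim A/(\fb_{\kappa k}+\fq_a)&=\Big(2ea\,\kappa^{2d}(q-1)\tbinom{2d}{d}V+O(1)\Big)k^{2d},\label{eq:vol2}\\
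\dim A/\big(\fb_{\kappa k}+\fq_{a+O(1)}+(Y_0^{kp^{-a}})\big)&=O(k^{2d}).\label{eq:vol3}
\end{align}
In \eqref{eq:vol3}, the contribution of the $n$th translates decays geometrically in $|n+ea|$. Put $\pi'=\pi'(\fa_k,m)$ and $c=em$.

\emph{Lower bound.} By \eqref{eq:bounded} and Lemma \ref{lem:compare}, the space $\Omega'_m[\fb_{k/(1+\varepsilon)}+\fq_a]$ lies in $\pi'$. It is fixed by $N_{e(l+a)}T_c\bN_{e(l+a)}$. By the last assertion of Lemma \ref{lem:coord}, the characters of the monomials counted in \eqref{eq:vol2} equidistribute as $k\to\infty$. The argument for \eqref{eq:count2} then shows that the $\chi$-part is asymptotically a proportion $1/(q-1)$ of this space.

For the function $g_c$ of $\pi'$, convexity gives
\[
g_c(2e(l+a))\leq g_c(2el)+2ea\,\sigma_c(\pi',\chi).
\]
Here $g_c(2el)\leq\dim\Omega'_m[I_{\cO_L\sh}+\fq_0]=O(\rho_mk^{2d})$. Insert \eqref{eq:count2}, \eqref{eq:count1}, \eqref{eq:vol1} and \eqref{eq:vol2}, and divide by $2eaV\rho_mk^{2d}$. Letting $m$, $k$ and $a$ tend to infinity in turn, and then $\varepsilon\to0$, we get
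\begin{equation}\label{eq:lower}
2\rk(\pi)\tbinom{2d}{d}\leq4^d\mu(\chi).
\end{equation}

\emph{Upper bound.} The space $\pi'$ is fixed by $G'_{l+O(1)}$ in the first factor. Repeat the proof of Lemma \ref{lem:N} for $M^{(2)}$, adding $\fm'$ to the ideal $I_{\cO_L\sh}$ used there. This shows that $\pi'$ satisfies $\mathrm N(c,el+O(1))$. So Proposition \ref{prop:wave} holds for $\pi'$ with $k_0=2el+O(1)$. The space
\[
U=\pi'^{\,T_cN_{e(l+a)}}\big/\pi'^{\,T_cN_{e(l-a)}}
\]
has dimension $2ea\sum_\chi\sigma_c(\pi',\chi)$. The $d$ operators $(Y_n^{kp^{-a}})^{(m)}$ generate the augmentation ideal of $N_{e(l-a)}$, so they are jointly injective on $U$. By Corollary \ref{cor:jump} and Lemma \ref{lem:compare}, they map $U$ into
\[
X=\Omega'_m[\fb_{(1+\varepsilon)k}+\fq_{a+O(1)}].
\]
They commute, so the kernel of the first is mapped by the others into $X[Y_0^{kp^{-a}}]$. Hence
\[
\dim U\leq\dim X+(d-1)\dim X[Y_0^{kp^{-a}}].
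\]
The last term is $O(\rho_mk^{2d})$, by \eqref{eq:count2} and \eqref{eq:vol3}. Passing to the limit as before gives
\[
4^d\sum_\chi\mu(\chi)\leq2(q-1)\rk(\pi)\tbinom{2d}{d}.
\]
There are $q-1$ characters $\chi$, so \eqref{eq:lower} is an equality for each of them.
\end{proof}

\section{Admissible subgroups}\label{sec:adm}

Let $H\subset G$ be a compact subgroup. Let $\fh\subset\mathfrak{sl}_2(L)$ be the $\Q_p$-Lie algebra of its image in $\mathrm{PGL}_2(L)$, and put $\fk=\fh\cap\fg$.

\begin{proposition}\label{prop:criterion}
The restriction $\pi|_H$ is admissible if and only if every $\xi\in\cZ(\Delta)$ that is trivial on $\fk$ is trivial on $\fg$.
\end{proposition}

\begin{proof}
The condition is sufficient by Corollary \ref{cor:level}. Suppose that $\pi|_H$ is admissible, and put $H_n=\exp(p^n\fk)$. We first show that
\begin{equation}\label{eq:Hlevel}
\Omega^{H_n}[\fm_R^{p^n}]\subset\Omega^{G_{n+O(1)}}.
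\end{equation}
Let $\mathfrak n$ be the maximal ideal of $R\ps{H_1}$. The space $\bM/\bM\mathfrak n^2$ is finite dimensional, so some $G_r$ acts trivially on its dual in $\Omega$. Let $\mathfrak n'$ be the maximal ideal of $R\ps{H_1G_r}$. The group $H_1G_r$ is uniform, so the graded ring of $(R/\varpi_E)\ps{H_1G_r}$ is commutative. The symbols of the generators coming from $G_r$ kill the degree zero part of $\gr_{\mathfrak n'}\bM$, hence all of it. So $\bM\mathfrak n'^{\,k}=\bM\mathfrak n^k$ for all $k$. The left side of \eqref{eq:Hlevel} is killed by $\mathfrak n^{O(p^n)}$, hence by $\mathfrak n'^{\,O(p^n)}$. This proves \eqref{eq:Hlevel}.

Now suppose that $\xi\in\cZ(\Delta)$ is trivial on $\fk$ and has $\xi(\fm)=1$. Put $\fv_k=\{a\in A:\xi(a)\geq k\}$, an ideal containing $I_\fk+\fm^k$. We claim that for any $B\geq1$ there is $k$ such that
\begin{equation}\label{eq:small}
\xi'(\fm'^{\,k})\geq\xi'(\fv_k^B)\quad\text{for all $\xi'\in\cZ(\Delta_1-\Delta_2)$ trivial on $\cO_L\Theta$}.
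\end{equation}
If $\xi'(\fv_k)=\infty$, this follows from \eqref{eq:D1}. Otherwise rescale so that $\xi'(\fv_k)=k$. Taking powers shows that $\xi'(a)\geq\frac12\min(\xi(a),k)$ for $a\in\fm$. Up to any given bound, $\xi'_1(\Delta_2)$ depends only on finitely many Teichm\"uller coefficients of one truncation of $\Delta_2$. Since $\frac12\xi\in\cZ(\Delta)$, it follows that $\xi'_1(\Delta_2)\to\infty$ as $k\to\infty$, uniformly in $\xi'$. By \eqref{eq:D1}, $\xi'(\fm')\to\infty$ as well. This proves the claim.

Fix a large $j$ and take $B=3p^j$. By \eqref{eq:bounded}, \eqref{eq:small} and Theorem \ref{thm:support}(ii), for large $i$ and then large $m$ the space $\Omega'_m[\fv_{p^i}]$ is fixed by $G'_{m+i-j}$ in the first factor. For either factor, $\Omega^{(2)}$ is a direct sum of copies of $\Omega$ as an $R[G]$-module. So \eqref{eq:Rlevel} and \eqref{eq:Hlevel} show that this space is fixed by $G_{m+i-j+O(1)}$ in the second factor, with a constant independent of $j$. If $j$ is large enough, we get
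\[
\Omega'_m[\fv_{p^i}]=\Omega'_m[\fv_{p^i}+I_{p^{i-1}\fg}].
\]
By \eqref{eq:count2}, $I_{p^{i-1}\fg}\subset\fv_{p^i}$. This is false, since $\xi(I_{p^{i-1}\fg})=p^{i-1}$.
\end{proof}

\begin{theorem}\label{thm:adm}
The restriction $\pi|_H$ is admissible if and only if $\fh\supset Lx$ for some elliptic $x\in\mathfrak{sl}_2(L)$.
\end{theorem}

\begin{proof}
Let $x$ be elliptic and $L'=L(x)$. The orthogonal complement of $x$ is a line over $L'$. Modulo $\ell(x)$, the symbol $\Delta$ is a nonzero multiple of the product of the two elements $\ell$ attached to this line and to the two extensions of $\tau$ to $L'$. By Lemma \ref{lem:coord} for $L'$, the criterion of Proposition \ref{prop:criterion} holds whenever $\fh\supset Lx$.

Now suppose that $\fh$ contains no elliptic $L$-line. We distinguish three cases for the $L$-subalgebra $L\fh$.

If $L\fh$ is an elliptic line, then $\dim\fh<d$. Admissibility would give $\dim\pi^{G_m}=O(p^{(d-1)m})$, which is false.

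If $L\fh$ lies in a Borel subalgebra, then every valuation trivial on that subalgebra lies in $\cZ(\Delta)$. So the criterion fails.

Otherwise $L\fh=\mathfrak{sl}_2(L)$. The $L$-span of an ideal of $\fh$ is an ideal, so $\fh$ is simple. Its centroid is a subfield $L_0\subsetneq L$ with $\fh\otimes_{L_0}L=\mathfrak{sl}_2(L)$. Thus $\fh$ is the space of trace zero elements of a quaternion algebra $D_0$ over $L_0$. A nonzero $L_0$-linear form on $L/L_0$ gives an $\fh$-equivariant surjection $\mathfrak{sl}_2(L)/\fh\to\fh$. It sends $\Delta$ to a multiple of the Casimir symbol $\Delta_0$ of $\fh$. So it suffices to find a nontrivial valuation in $\cZ(\Delta_0)$. If $D_0$ is split, we use a Borel subalgebra as before.

Let $D_0$ be a division algebra. We use the following facts from \cite{FF}. Let $\mathbf C\supset\F$ be an algebraically closed perfectoid field, and let $\mathcal X$ be the Fargues--Fontaine curve of $\mathbf C$ over $L_0$. Let $\mathcal L$ be the pullback to $\mathcal X$ of $\cO(1)$ from the curve over $\Q_p$; it has positive degree. The logarithm identifies $\Hom_{\Q_p}(\fh,1+\fm_{\mathbf C})$ with $H^0(\mathcal X,\fh\otimes_{L_0}\mathcal L)$. We have $D_0\otimes\cO_{\mathcal X}\cong\mathcal End(\cO(1/2))$, and there is an exact sequence $0\to\cO_{\mathcal X}\to\cO(1/2)\to\cO(1)\to0$. A nonzero map $\cO(1)\to\mathcal L$ then gives a nonzero nilpotent section
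\[
\cO(1/2)\to\cO(1)\to\mathcal L\to\cO(1/2)\otimes\mathcal L .
\]
The corresponding character of $\fh$ defines a nontrivial valuation. It lies in $\cZ(\Delta_0)$, because the section has determinant zero.
\end{proof}

\section{Global applications}\label{sec:global}

We return to the setting of the introduction. The following result, with \S\ref{sec:wave} and Theorems \ref{thm:slope} and \ref{thm:adm}, proves Theorems \ref{thm:intro1} and \ref{thm:intro2}.

\begin{theorem}\label{thm:global}
Assume \textup{(a)--(d)}. Then $\pi^\vee=M/\fm_R$ for a flat family $M$.
\end{theorem}

\begin{proof}
The patching construction of \cite{CEGGPS}, in the form of \cite[\S6]{DL} and \cite[\S8.1, \S8.3]{HW}, uses no hypothesis at $\mathfrak p$. It gives a power series ring $S_\infty$ over $\cO$, an $S_\infty$-algebra $R_\infty$ of dimension $\dim S_\infty+2d$, and an $R_\infty[G]$-module $M_\infty$ with a central character. This module is finite projective over $S_\infty\ps{K/Z_1}$, and $M_\infty/\fm_{R_\infty}=\pi^\vee$. By (b), (c) and (d), $R_\infty$ is a power series ring over $\cO$. We use three known results.
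\begin{enumerate}
\item[(1)] Since $\br$ is absolutely irreducible, its mod $p$ Hecke eigenspace has Gelfand--Kirillov dimension at most $d$. This is \cite[Thm.~5.3.1]{So2}; see also \cite[\S1]{DLLM} and \cite[Thm.~1.1]{Zh}.
\item[(2)] If $R_\infty$ is regular and this bound holds, then $M_\infty$ is flat over $R_\infty$ \cite[Appendix A]{GN}.
\item[(3)] On the locally analytic vectors of the patched representation, $\Delta$ acts through a rigid analytic function on $(\operatorname{Spf}R_\infty)^{\rm rig}$, obtained from the Sen polynomial \cite[\S\S8--9]{DPS}. The proof uses only the projectivity above, and that $R_\infty$ acts on the multiplicity space of each algebraic representation through a reduced crystalline deformation ring of the corresponding weight.
\end{enumerate}
The module $(M_\infty)_{G_1}$ is finite free over $S_\infty$, so it is Cohen--Macaulay over $R_\infty$. By prime avoidance, choose a system of parameters $\varpi_E,x_1,\dots,x_h$ for it that is part of a regular system of parameters of $R_\infty$. Put $R=R_\infty/(x_1,\dots,x_h)\cong\cO\ps{X_1,\dots,X_{2d}}$ and $M=M_\infty\otimes_{R_\infty}R$.

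Conditions (ii) and (iii) of Definition \ref{def:family} follow from (1)--(3). For every finite dimensional smooth $\F$-representation $\sigma$ of $K/Z_1$, the module $M_\infty\otimes_{\cO\ps{K}}\sigma$ is finite free over $S_\infty/\varpi_E$. So the $x_i$ form a regular sequence on it, with quotient of finite length. Hence the functor $\sigma\mapsto\bM\otimes_{\F\ps{K}}\sigma$ is exact and takes finite dimensional values. This is condition (i).
\end{proof}

\begin{thebibliography}{BHHMS2}

\bibitem[Be]{Be} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BHHMS1]{BHHMS1} C. Breuil, F. Herzig, Y. Hu, S. Morra, B. Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. 234 (2023).

\bibitem[BHHMS2]{BHHMS2} C. Breuil, F. Herzig, Y. Hu, S. Morra, B. Schraen, \emph{Finite length for unramified $\GL_2$}, arXiv:2501.03644.

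\bibitem[CEG+]{CEGGPS} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v{s}k\=unas, S. W. Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. 4 (2016).

\bibitem[Ca]{Ca} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).

\bibitem[DPS]{DPS} G. Dospinescu, V. Pa\v{s}k\=unas, B. Schraen, \emph{Infinitesimal characters in arithmetic families}, Selecta Math. 31 (2025).

\bibitem[DL]{DL} A. Dotto, D. Le, \emph{Diagrams in the mod $p$ cohomology of Shimura curves}, Compos. Math. 157 (2021).

\bibitem[DLLM]{DLLM} A. Dotto, D. Le, B. V. Le Hung, S. Morra, \emph{A note on finite length for $\GL_2$}, arXiv:2611.20896.

\bibitem[FF]{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[GN]{GN} T. Gee, J. Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu 21 (2022).

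\bibitem[Ha]{Ha} M. Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem[Hu]{Hu} Y. Hu, \emph{Multiplicities of cohomological automorphic forms on $\GL_2$ and mod $p$ representations of $\GL_2(\Q_p)$}, arXiv:1801.10074.

\bibitem[HW]{HW} Y. Hu, H. Wang, \emph{On the mod $p$ cohomology for $\GL_2$: the non-semisimple case}, Camb. J. Math. 10 (2022).

\bibitem[Ko]{Ko} T. Kobayashi, \emph{Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups II}, Ann. of Math. 147 (1998).

\bibitem[Ma]{Ma} S. Marshall, \emph{Bounds for the multiplicities of cohomological automorphic forms on $\GL_2$}, Ann. of Math. 175 (2012).

\bibitem[Mo]{Mo} S. Morra, \emph{Invariant elements for $p$-modular representations of $\GL_2(\Q_p)$}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[ST]{ST} P. Schneider, J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).

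\bibitem[So1]{So1} R. Sorgdrager, \emph{Gelfand--Kirillov bound for $p$-adic Banach representations with infinitesimal character for $\GL_2$ and quaternion units}, arXiv:2602.08856.

\bibitem[So2]{So2} R. Sorgdrager, \emph{Gelfand--Kirillov dimensions and the $p$-adic Langlands program}, PhD thesis, 2026.

\bibitem[Wa]{Wa} Y. Wang, \emph{On the mod $p$ cohomology for $\GL_2$}, J. Algebra 636 (2023).

\bibitem[Zh]{Zh} J. Zhao, \emph{Ramified tori and Gelfand--Kirillov dimension of mod $p$ representations}, with an appendix by Y. Hu, arXiv:2611.04350.

\end{thebibliography}

\end{document}
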